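\documentclass[oneside,a4paper,12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\HH}{HH}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{variant}[theorem]{Variant}
\theoremstyle{remark}
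\newtheorem{remark}[theorem]{Remark}

\title{Spaces of homomorphisms, irreducible representations\\ and homology stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ and $H$ be finitely generated groups. We show that the spaces $\Hom(G,U(n))$ satisfy integral homology stability if and only if their conjugation quotients do, and we give a necessary and sufficient condition for this in terms of irreducible representations. It follows that stability holds for $G\times H$ exactly when it holds for $G$ and for $H$. The case $H=\Z^r$ was treated by Gritschacher. We determine the optimal integral stable range for $F_s\times\Z^r$, where $F_s$ is a free group. For a product of $l\geq 2$ non-abelian free groups we find a sharp rational range of order $n^{1/l}$. Finally, we decide for which $s,r,n$ the space $\Hom(F_s\times\Z^r,U(n))$ is equivariantly formal.
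\end{abstract}

\section{Introduction}

Throughout, $G$ and $H$ are finitely generated discrete groups. The unitary representations of $G$ on $\C^n$ form a compact real algebraic set $\Hom_n(G)=\Hom(G,U(n))$. Their isomorphism classes form the character variety $\Rep_n(G)=\Hom_n(G)/U(n)$, in which the irreducible classes make up an open subset $\Irr_n(G)$. We are interested in how the homology of these spaces changes with $n$.

Gritschacher \cite{Gr} studied the passage from $G$ to $G\times\Z^r$. He viewed a representation of the product as a configuration of points in the character torus of $\Z^r$, labelled by representations of $G$. This uses that the irreducible representations of $\Z^r$ have dimension one. For an arbitrary second factor one still has the homeomorphism
\begin{equation}\label{eq:irrproduct}
\Irr_n(G\times H)\cong\bigsqcup_{ab=n}\Irr_a(G)\times\Irr_b(H)\,.
\end{equation}
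We will show that homology stability can be read off from the spaces $\Irr_n(G)$, so that (\ref{eq:irrproduct}) is all one needs. Our tool is the filtration of representations by the dimensions of their irreducible summands. It was introduced by Lawson \cite{L1,L2}, who used it after group completion to prove his product formula and the Bott cofibre sequence in deformation $K$-theory.

In the following statements homology has coefficients in $k$, which is either $\Z$ or a field.

\subsubsection*{Homology stability}

Adding the trivial representation $\one$ gives maps $\Hom_{n-1}(G)\to\Hom_n(G)$ and $\Rep_{n-1}(G)\to\Rep_n(G)$. We call a sequence of spaces $X_0\to X_1\to\cdots$ \emph{stable} if, for each $d$, all but finitely many of its maps induce isomorphisms on $H_d(-;k)$. We write $X^+$ for the one-point compactification of $X$.

\begin{theorem}\label{thm:criterion}
The following are equivalent.
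\begin{enumerate}
\item[(a)] The sequence $\Hom_n(G)$ is stable.
\item[(b)] The sequence $\Rep_n(G)$ is stable.
\item[(c)] For each $d$, the group $\widetilde H_d(\Irr_n(G)^+;k)$ vanishes for almost all $n$. Moreover, every irreducible representation has a positive multiple that can be deformed into a representation with a non-zero fixed vector.
\end{enumerate}
\end{theorem}

Let us call $G$ \emph{stable} if these conditions hold.

\begin{theorem}\label{thm:product}
The group $G\times H$ is stable if and only if $G$ and $H$ are stable.
\end{theorem}

The closest earlier result is \cite[Theorem 1.2]{Gr}, which treats $H=\Z^r$, separately for $\Hom$ and for $\Rep$, by the local-to-global principle of Kupers and Miller \cite{KM}. It is formulated for the components of the trivial representations. Theorems \ref{thm:criterion} and \ref{thm:product} hold for these components too, provided that they are closed under passing to subrepresentations (Variant \ref{var:based}). This proviso is not stated in \cite{Gr}, but the proof given there uses it (Remark \ref{rem:klein}), and we do not know whether it can be dropped. Condition (c) is analogous to the characterisation of stability by cell decompositions of $\mathbb{E}_n$-algebras in \cite{KM}, although we will not need operads.

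\begin{corollary}\label{cor:class}
Let $G$ be built from copies of $\Z$ and fundamental groups of closed orientable surfaces by finitely many free and direct products. Then the maps
\[
\Hom_n(G)\to\Hom_{n+1}(G)\qquad\text{and}\qquad \Rep_n(G)\to\Rep_{n+1}(G)
\]
induce isomorphisms on $H_d(-;\Z)$ for $n\geq 2^d$.
\end{corollary}

The corresponding statement \cite[Corollary 4.9]{Gr} concerns $\Hom$ and allows direct products only with $\Z$. For character varieties, the corollary appears to be new even for non-abelian free groups and surface groups. Lawson \cite{L2} showed that $\operatorname{colim}_n\Rep_n(F_s)\simeq(S^1)^s$ and pointed out the lack of a stability theorem. We now obtain $H_d(\Rep_n(F_s);\Z)\cong H_d((S^1)^s;\Z)$ for $n\geq 2^d$.

\subsubsection*{Stable ranges}

For $n\geq1$ let $h_G(n)$ be the least $d$ with $H_d(\Hom_n(G),\Hom_{n-1}(G);k)\neq0$, or $\infty$ if there is none. Define $\bar h_G(n)$ in the same way using $\Rep$. A \emph{range function} is a positive real function $f$ on the positive integers with $f(1)\leq1$ and $f(a+b)\leq f(a)+f(b)$.

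\begin{theorem}\label{thm:range}
Let $r\geq0$.
\begin{enumerate}
\item[(1)] Let $f$ be a range function. If $h_G\geq f$, then $h_{G\times\Z^r}\geq f$. The same holds for $\bar h$.
\item[(2)] For all $s,n\geq1$ and every $k$ we have $h_{F_s\times\Z^r}(n)=\max(n,\,2n-r-1)$.
\end{enumerate}
\end{theorem}

In particular, for $n\geq m\geq1$ the map $\Hom(\Z^m,U(n))\to\Hom(\Z^m,U(n+1))$ is an isomorphism on integral homology in degrees $\leq 2n-m$, and a surjection in degree $2n-m+1$. The integral range provided by the method of \cite{Gr} is $n/2$, see \cite[Remark 4.10]{Gr}. Rational stability for $\Z^m$ is due to Ramras and Stafa \cite{RS}. Kishimoto and Takeda \cite{KT} found the optimal rational range; they also prove rational injectivity in degree $2n-m+1$, which we do not claim over $\Z$. The group $\Z^2$ is covered integrally by Ramras's work on surface groups \cite{Ra}.

With two non-abelian factors there need not be any linear range.

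\begin{theorem}\label{thm:sublinear}
Let $k=\Q$ and let $G$ be a direct product of $l\geq2$ non-abelian free groups. For all sufficiently large $n$, both $h_G(n)$ and $\bar h_G(n)$ are at least $l(2n^{1/l}-1)$. Both are equal to this number for infinitely many $n$.
\end{theorem}

For $F_2\times F_2$ the bound is $4\sqrt n-2$, and it holds for $n\geq12$.

\subsubsection*{Equivariant formality}

A $U(n)$-space is \emph{equivariantly formal} if its rational equivariant cohomology is a free $H^\ast(BU(n);\Q)$-module. Gritschacher proves this for $\Hom_2(F_s\times\Z^r)$ in \cite[Theorem 7.1]{Gr} and asks whether it persists for all $n$. The answer is no.

\begin{theorem}\label{thm:formal}
The space $\Hom_n(F_s\times\Z^r)$ is equivariantly formal if and only if $n\leq2$ or $s\leq1$ or $r=0$.
\end{theorem}

\subsubsection*{Organisation of the paper}

Section \ref{sec:recollection} collects standard connectivity estimates. In Section \ref{sec:strata} we stratify the spaces of representations and bound the connectivity of the strata. Theorems \ref{thm:criterion} and \ref{thm:product} are proved in Section \ref{sec:stability}, and the quantitative results in Section \ref{sec:ranges}. Section \ref{sec:formal}, which is independent of the others, contains the proof of Theorem \ref{thm:formal}.

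\section{Recollection of connectivity estimates}\label{sec:recollection}

\subsection{One-point compactifications}

Apart from homotopy orbit spaces and infinite disjoint unions, all spaces below are locally compact semi-algebraic sets. This includes orbit spaces of linear actions of compact groups, which are embedded by invariant polynomials. The one-point compactification of such a set is a finite complex, and compact semi-algebraic pairs can be triangulated \cite[Sections 2.5 and 9.2]{BCR}. Thus $H_\ast(X,A)\cong\widetilde H_\ast((X\setminus A)^+)$ for every compact pair $(X,A)$ that we consider.

\begin{definition}
We put $\kappa(X)=\inf\{d\mid\widetilde H_d(X^+;k)\neq0\}\in\{0,1,\dots,\infty\}$. A \emph{stratification} of $X$ is the collection of successive differences of a finite filtration of $X$ by closed subsets.
\end{definition}

Over a field, $\kappa(X)$ is the lowest degree in which the compactly supported cohomology $H^\ast_c(X)$ is non-zero. Over $\Z$, it is the minimum of its values over the fields $\mathbb F_p$. We have $\kappa(X)\geq1$ exactly when $X$ has no compact component.

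\begin{lemma}\label{lem:kappa}
The invariant $\kappa$ has the following properties.
\begin{enumerate}
\item[(i)] Let $Z\subseteq X$ be closed with $\kappa(Z)\geq b$, where $b\in\R$. Then $\kappa(X)\geq b$ if and only if $\kappa(X\setminus Z)\geq b$. If $b$ is an integer, then $\widetilde H_b(X^+)\to\widetilde H_b((X\setminus Z)^+)$ is surjective.
\item[(ii)] If $X$ has strata $S_i$, then $\kappa(X)\geq\min_i\kappa(S_i)$. Over a field, $\dim H^d_c(X)\leq\sum_i\dim H^d_c(S_i)$.
\item[(iii)] If $F\to E\to B$ is a fibre bundle whose structure group is a connected Lie group, then $\kappa(E)\geq\kappa(B)+\kappa(F)$. Over a field equality holds, and the lowest group $H^\ast_c(E)$ is the tensor product of those of $B$ and $F$. If $F$ is compact and non-empty, then $\kappa(E)=\kappa(B)$ also over $\Z$.
\item[(iv)] If a compact connected Lie group $K$ acts on a compact pair $(X,A)$, then $H_d(X,A)\cong H^K_d(X,A)$ for $d\leq\kappa(X\setminus A)$.
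\end{enumerate}
\end{lemma}
\begin{proof}
Items (i) and (ii) come from the cofibre sequence $Z^+\to X^+\to(X\setminus Z)^+$. Over a field, (iii) comes from the spectral sequence $H^p_c(B)\otimes H^q_c(F)\Rightarrow H^{p+q}_c(E)$. The integral statements follow by taking the minimum over all primes. Item (iv) comes from the relative Serre spectral sequence over the simply connected space $BK$.
\end{proof}

We will identify strata by the following elementary fact, which holds because the map in question is closed.

\begin{lemma}\label{lem:homeo}
Let $u\colon X\to X'$ be a map of compact Hausdorff spaces and let $S\subseteq X'$. If $u^{-1}(S)\to S$ is bijective, then it is a homeomorphism.\qed
\end{lemma}

\subsection{Symmetric products}

\begin{notation}
For $m\geq1$ and $0\leq c\leq\infty$ put
\[
\phi(m,c)=\begin{cases} mc&\text{if $k$ is a field of characteristic zero,}\\ c+(m-1)\min(c,2)&\text{otherwise.}\end{cases}
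\]
In either case $\phi$ is monotone in $c$, subadditive in $m$, and at least $c+(m-1)\min(c,2)$.
\end{notation}

\begin{theorem}[Dold--Puppe]\label{thm:dp}
The symmetric product $\SP^mY=Y^m/\Sigma_m$ satisfies $\kappa(\SP^mY)\geq\phi(m,\kappa(Y))$.
\end{theorem}

In characteristic zero this holds because $H_c^\ast(\SP^mY)$ is the graded symmetric power $\Sym^mH^\ast_c(Y)$. In general, the reduced simplicial chains of $(\SP^mY)^+=(Y^+)^{\wedge m}/\Sigma_m$ are the levelwise $m$-th symmetric power of those of $Y^+$. If the homology of a levelwise free simplicial module vanishes below degree $c$, then that of its $m$-th symmetric power vanishes below degree $m$ when $c=1$, and below degree $c+2m-2$ when $c\geq2$. See \cite[Satz 12.1]{DP} or \cite[Section 25.2.4]{SAG}.

\section{The stratification by irreducible summands}\label{sec:strata}

\subsection{Families of irreducible representations}

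A \emph{family} is a subset $Y$ of $\Irr(G)=\bigsqcup_{n\geq1}\Irr_n(G)$. We write $Y_n$ and $Y_{\leq n}$ for its parts of dimension $n$ and of dimension at most $n$. For a representation $\rho$, let $\rho_Y$ be the sum of all irreducible subrepresentations whose class lies in $Y$. Put
\[
\Hom_n(Y)=\{\rho\in\Hom_n(G)\mid\rho_Y=\rho\}\,,\qquad\Rep_n(Y)=\Hom_n(Y)/U(n)\,.
\]
For $n=0$ both spaces are a point.

\begin{definition}
A family $C$ is \emph{closed} if every $\Hom_n(C)$ is compact and semi-algebraic. A family is \emph{locally closed} if it is the difference of two closed families.
\end{definition}

Finite families and the families $\Irr(G)_{\leq J}$ are closed. So is every compact semi-algebraic subset of the torus $T^r=\Irr(\Z^r)$, and so is a finite union of closed families. In each of these cases $\Hom_n$ consists of the conjugates of block sums taken from finitely many compact semi-algebraic sets. Finite intersections of closed families are evidently closed.

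If $C$ is closed, then
\begin{equation}\label{eq:semicontinuity}
\{\rho\in\Hom_n(G)\mid\dim\rho_C\geq a\}
\end{equation}
is compact and semi-algebraic, being the union over $a'\geq a$ of the images of $U(n)\times\Hom_{a'}(C)\times\Hom_{n-a'}(G)$. Hence $\Hom_n(Y)$ is locally compact and semi-algebraic whenever $Y$ is locally closed.

For families $C$ of $G$ and $D$ of $H$, let $C\boxtimes D$ be the family of external tensor products $\tau\boxtimes\upsilon$ with $\tau\in C$ and $\upsilon\in D$.

\begin{lemma}\label{lem:product}
If $C$ and $D$ are (locally) closed, then so is $C\boxtimes D$, and
\[
(C\boxtimes D)_n\cong\bigsqcup_{ab=n}C_a\times D_b\,.
\]
\end{lemma}
\begin{proof}
A representation $\tau\boxtimes\upsilon$ is irreducible if and only if $\tau$ and $\upsilon$ are. Every irreducible representation of $G\times H$ has this form, for a pair that is unique up to isomorphism. Lemma \ref{lem:homeo}, applied to $\bigsqcup_{ab=n}\Rep_a(G)\times\Rep_b(H)\to\Rep_n(G\times H)$, therefore gives the homeomorphism.

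A representation lies in $\Hom_n(C\boxtimes D)$ if and only if its restrictions to $G$ and $H$ lie in $\Hom_n(C)$ and $\Hom_n(D)$. This settles the closed case, and the locally closed case follows by taking differences.
\end{proof}

\begin{lemma}\label{lem:split}
Let $Y$ be locally closed, let $\emptyset=C^0\subseteq\dots\subseteq C^l$ be closed families with $Y\subseteq C^l$, and put $Y^i=Y\cap(C^i\setminus C^{i-1})$. Fixing the numbers $n_i=\dim\rho_{Y^i}$ defines stratifications of $\Hom_n(Y)$ and $\Rep_n(Y)$. Block sum identifies the strata with
\[
U(n)\times_{\prod_iU(n_i)}\prod_i\Hom_{n_i}(Y^i)\qquad\text{and}\qquad\prod_i\Rep_{n_i}(Y^i)\,.
\]
\end{lemma}
\begin{proof}
By induction on $l$ it suffices to split off $Y^1$. The sets (\ref{eq:semicontinuity}) for $C^1$ give a closed filtration of $\Hom_n(Y)$. Its strata are the sets $S_a$ on which $\dim\rho_{C^1}=a$. Consider the map of compact spaces
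\[
U(n)\times_{U(a)\times U(n-a)}\bigl(\Hom_a(C^1)\times\Hom_{n-a}(G)\bigr)\to\Hom_n(G)\,.
\]
A point of the source is a representation $\rho$ together with an $a$-dimensional subrepresentation of $\rho_{C^1}$. So the map is bijective over $S_a$, and the preimage of $S_a$ is induced from $\Hom_a(Y^1)\times\Hom_{n-a}(Y\setminus C^1)$. Now apply Lemma \ref{lem:homeo}, and divide by $U(n)$ for the second statement.
\end{proof}

\subsection{Connectivity of the strata}

We first treat sums of irreducible representations of a single dimension. The following spectral sequence may be viewed as an unstable relative of Lawson's Atiyah--Hirzebruch spectral sequence \cite{L2}.

\begin{lemma}\label{lem:leray}
Let $Y\subseteq\Irr_j(G)$ be a locally closed family and let $n=mj$ with $m\geq1$. Then $\Rep_n(Y)\cong\SP^mY$. If $k$ is a field, there is a first quadrant spectral sequence whose odd rows vanish and which has
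\[
E_2^{p,2q}=\bigoplus_{(m_i)}H^p_c\Bigl(\prod_{i\geq0}\SP^{m_i}Y\Bigr)\Longrightarrow\widetilde H^{p+2q}_{U(n)}(\Hom_n(Y)^+)\,.
\]
The sum is over the sequences of non-negative integers with $\sum_im_i=m$ and $\sum_iim_i=q$.
\end{lemma}
\begin{proof}
The homeomorphism follows from Lemma \ref{lem:homeo}, applied to $\SP^m\Rep_j(G)\to\Rep_n(G)$.

Let $V$ be the Stiefel manifold of $n$-frames in $\C^N$. We work in a range of degrees in which $V$ can replace $EU(n)$; this range tends to infinity with $N$. The abutment is then $H^\ast_c(V\times_{U(n)}\Hom_n(Y))$. Let $L=U(j)^m\subseteq U(n)$ and let $Z=U(1)^m$ be its centre. Block sum gives a commutative square of proper maps
\[
\xymatrix{
V\times_L\Hom_j(Y)^m\ar[r]\ar[d]_{\tilde\pi}&V\times_{U(n)}\Hom_n(Y)\ar[d]^{\pi}\\
Y^m\ar[r]^-{u}&\SP^mY\,.
}
\]
By Schur's lemma, $\Hom_j(Y)^m\to Y^m$ is a principal $L/Z$-bundle. So $\tilde\pi$ is a bundle with fibre $V/Z$ and connected structure group. Hence $R^\ast\tilde\pi_\ast k$ is the constant sheaf $\mathcal P$ with value $H^\ast(BZ)=k[x_1,\dots,x_m]$.

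Block permutation matrices define an action of $\Sigma_m$ on the left column. It permutes the $x_i$ and leaves the horizontal maps invariant. We thus obtain a map of sheaves
\[
R^\ast\pi_\ast k\to(u_\ast\mathcal P)^{\Sigma_m}\,.
\]
Consider a point $\sum_ia_iy_i\in\SP^mY$ with distinct $y_i$. The stabiliser of the corresponding representation is $\prod_iU(a_i)$, and $Z$ is a maximal torus of it. By proper base change, the map on stalks is the restriction
\[
H^\ast\Bigl(B\prod_iU(a_i)\Bigr)\to k[x_1,\dots,x_m]^{\prod_i\Sigma_{a_i}}\,.
\]
This is an isomorphism in every characteristic, so the map of sheaves is an isomorphism.

The group $\Sigma_m$ permutes the monomial basis of $k[x_1,\dots,x_m]$. An orbit is specified by the numbers $m_i$ of variables with exponent $i$. It lies in degree $2\sum_iim_i$ and has stabiliser $\prod_i\Sigma_{m_i}$. The corresponding summand of $(u_\ast\mathcal P)^{\Sigma_m}$ is $(u_\ast k)^{\prod_i\Sigma_{m_i}}$, which is the direct image of the constant sheaf under
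\[
\prod_i\SP^{m_i}Y=Y^m\Big/\prod_i\Sigma_{m_i}\longrightarrow\SP^mY\,.
\]
This map is proper with finite fibres, so its direct image preserves $H^\ast_c$. The Leray spectral sequence of $\pi$ with compact supports therefore has the stated form.
\end{proof}

The \emph{type} of a representation is the sequence $(m_1,m_2,\dots)$, where $m_j$ counts its irreducible summands of dimension $j$ with multiplicity.

\begin{proposition}\label{prop:key}
Let $Y$ be locally closed and $n\geq1$. Both $\Hom_n(Y)$ and $\Rep_n(Y)$ are stratified by type. In either space, the stratum $S$ of type $(m_j)$ satisfies
\[
\kappa(S)\geq\sum_{j:\,m_j>0}\phi(m_j,\kappa(Y_j))\,.
\]
The stratum of irreducible representations is open and has $\kappa=\kappa(Y_n)$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:split} to $Y_{\leq n}$ and the families $\Irr(G)_{\leq j}$. By Lemma \ref{lem:kappa}(iii) it suffices to show that $\Rep_{mj}(Y_j)$ and $\Hom_{mj}(Y_j)$ have $\kappa\geq\phi(m,\kappa(Y_j))$. For the former this is Theorem \ref{thm:dp}. For the latter we may assume that $k$ is a field. By Theorem \ref{thm:dp} and the subadditivity of $\phi$, the $E_2$-page of Lemma \ref{lem:leray} vanishes for $p<\phi(m,\kappa(Y_j))$. Lemma \ref{lem:kappa}(iv) then gives the bound.

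The irreducible stratum of $\Rep_n(Y)$ is $Y_n$, and that of $\Hom_n(Y)$ is a principal $PU(n)$-bundle over $Y_n$. The last claim follows from Lemma \ref{lem:kappa}(iii).
\end{proof}

\section{Homology stability}\label{sec:stability}

Fix a closed family $C$ containing $\one$. Theorem \ref{thm:criterion} is the case $C=\Irr(G)$ of the next result.

\begin{theorem}\label{thm:family}
The following are equivalent.
\begin{enumerate}
\item[(a)] The sequence $\Hom_n(C)$ is stable.
\item[(b)] The sequence $\Rep_n(C)$ is stable.
\item[(c)] We have $\kappa(C_n)\to\infty$. Moreover, for every $\tau\in C$ there is an $N\geq1$ such that $\tau^{\oplus N}$ is joined by a path in $\Hom_{N\dim\tau}(C)$ to a representation with a non-zero fixed vector.
\end{enumerate}
\end{theorem}

\subsection{Finite generation}

\begin{notation}
Let $X_n$ be either the homotopy orbit space $\Hom_n(C)_{hU(n)}$ or the quotient $\Rep_n(C)$; we treat both cases at once. Put $X=\bigsqcup_{n\geq0}X_n$ and $A_d=H_d(X)$. Block sum makes $A_\ast$ a graded commutative $k$-algebra. It has a second grading by $n$, which we call the \emph{rank}. Let $X^J\subseteq X$ and $A^J_\ast$ be the same objects for the closed family $C_{\leq J}$.
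\end{notation}

Thus $X^J_n=X_n$ for $n\leq J$, and $X_n^{n-1}$ is the reducible part of $X_n$. For $J\leq J'$, the complement of $\Hom_n(C_{\leq J})$ in $\Hom_n(C_{\leq J'})$ is the union of the strata having $m_j>0$ for some $J<j\leq J'$. The same holds for $\Rep$. By Proposition \ref{prop:key} and Lemma \ref{lem:kappa},
\begin{equation}\label{eq:connectivity}
H_d(X^{J'},X^J)=0\qquad\text{for }d<\min_{J<j\leq J'}\kappa(C_j)\,.
\end{equation}

\begin{definition}
We say that $X$ is \emph{of finite type} if $A_0$ is a finitely generated $k$-algebra and each $A_d$ is a finitely generated $A_0$-module.
\end{definition}

\begin{lemma}\label{lem:truncated}
For every $J\geq1$, the space $X^J$ is of finite type.
\end{lemma}
\begin{proof}
Choose a finite set $P\subseteq C_{\leq J}$ which meets every component of $C_1,\dots,C_J$, and put $Y=C_{\leq J}\setminus P$. A compact component of $Y_j$ would be open and closed in $C_j$ and disjoint from $P$. So there is none, and $\kappa(Y_j)\geq1$. A representation in $\Hom_p(Y)$ has at least $p/J$ irreducible summands, and $\phi(m,1)=m$. By Proposition \ref{prop:key}, both $\Hom_p(Y)$ and $\Rep_p(Y)$ have $\kappa\geq p/J$.

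Let $\Phi_p\subseteq X^J$ be the closed subspace defined by $\dim\rho_Y\leq p$, with $\Phi_{-1}=\emptyset$. Adding an element of $P$ preserves this filtration. The long exact sequences of the filtration are therefore sequences of modules over the Noetherian ring $R=k[t_\tau\mid\tau\in P]$.

In the homotopy orbit case, $\Phi_0$ is equivalent to $\prod_{\tau\in P}\bigsqcup_{m\geq0}BU(m)$, and $t_\tau$ acts by the standard maps $BU(m)\to BU(m+1)$ in the factor indexed by $\tau$. In the quotient case, $\Phi_0$ is the free abelian monoid on $P$. In both cases each $H_d(\Phi_0)$ is free over $k$ and finitely generated over $R$.

Block sum defines a map of pairs
\[
\Phi_0\times(X^J_p,\,X^J_p\cap\Phi_{p-1})\to(\Phi_p,\Phi_{p-1})\,.
\]
In rank $n$, it is obtained by taking (homotopy) orbits of a map of compact $U(n)$-pairs whose source is induced from $U(n-p)\times U(p)$. That map is a relative homeomorphism by Lemma \ref{lem:split}. We obtain an isomorphism of $R$-modules
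\[
H_d(\Phi_p,\Phi_{p-1})\cong\bigoplus_{i\leq d}H_{d-i}(\Phi_0)\otimes_k H_i(X^J_p,\,X^J_p\cap\Phi_{p-1})\,.
\]
The second factor is finitely generated over $k$. It vanishes for $i<p/J$ by the first paragraph and Lemma \ref{lem:kappa}(iv). So $H_d(\Phi_p,\Phi_{p-1})$ is finitely generated over $R$, and is zero for $p>Jd$. It follows that $A^J_d$ is finitely generated over $R$ for every $d\geq0$. Since $R$ acts through a ring homomorphism $R\to A^J_0$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:finitetype}
The space $X$ is of finite type if and only if $\kappa(C_n)\to\infty$.
\end{proposition}
\begin{proof}
Suppose that $\kappa(C_n)\to\infty$. Given $d$, choose $J$ with $\kappa(C_j)>d$ for all $j>J$. By (\ref{eq:connectivity}), the map $A^J_i\to A_i$ is surjective for $i\leq d$. So $X$ is of finite type by Lemma \ref{lem:truncated}.

Conversely, let $X$ be of finite type. We show by induction on $d$ that $\kappa(C_j)\geq d$ for almost all $j$. This is trivial for $d=0$. Assume it for $d$. Choose $J$ so large that $\kappa(C_j)\geq d$ for $j>J$ and that the algebra $A_0$ is generated in ranks at most $J$. Then $A^J_0\to A_0$ is surjective, and $A^J_0$ is Noetherian by Lemma \ref{lem:truncated}. The exact sequence
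\[
A_d\to H_d(X,X^J)\to A^J_{d-1}
\]
shows that $M=H_d(X,X^J)$ is a finitely generated $A^J_0$-module. Choose finitely many homogeneous generators. They have positive rank, since $X_0=X_0^J$. Let $n>J$ be larger than all of their ranks, and consider
\[
M_n=H_d(X_n,X_n^J)\to H_d(X_n,X_n^{n-1})\,.
\]
This map is surjective, because $H_{d-1}(X_n^{n-1},X_n^J)=0$ by (\ref{eq:connectivity}). It is also zero. Indeed, $M_n$ is spanned by products $ax$ with $a\in H_0(X^J_{n-i})$, $x\in M_i$ and $0<i<n$, and block sum maps all of $X^J_{n-i}\times X_i$ into $X^{n-1}_n$.

Thus $H_d(X_n,X_n^{n-1})=0$. As $\kappa(C_n)\geq d$, Lemma \ref{lem:kappa}(iv) and the last part of Proposition \ref{prop:key} give $\kappa(C_n)\geq d+1$.
\end{proof}

\subsection{Proof of the criterion and of the product theorem}

\begin{proof}[Proof of Theorem \ref{thm:family}]
We first check that $\Hom_n(C)$ is stable if and only if $\Hom_n(C)_{hU(n)}$ is; compare \cite[Lemma 4.6]{Gr}. A sequence is stable exactly when the lowest degree of its relative homology tends to infinity. Factor the stabilisation map as
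\[
\Hom_{n-1}(C)_{hU(n-1)}\to\Hom_n(C)_{hU(n-1)}\to\Hom_n(C)_{hU(n)}\,.
\]
The second map has homotopy fibre $S^{2n-1}$, so its relative homology vanishes below degree $2n$. By Lemma \ref{lem:kappa}(iv), the relative homology of the first map begins in the same degree as that of $(\Hom_n(C),\Hom_{n-1}(C))$. This proves the claim.

It remains to show, for either choice of $X$, that stability of $X_n$ is equivalent to (c). Let $\sigma\in A_0$ be the class of $\one$. Then $X_n$ is stable if and only if each $A_d$ is finitely generated over $k[\sigma]$. In one direction, this holds because each $H_d(X_n)$ is finitely generated over $k$. In the other, the kernel and cokernel of $\sigma$ on a finitely generated $k[\sigma]$-module are finitely generated and annihilated by $\sigma$, so they occupy only finitely many ranks.

Consequently, $X_n$ is stable if and only if $X$ is of finite type and $A_0/\sigma A_0$ vanishes in large ranks. By Proposition \ref{prop:finitetype}, the first condition says that $\kappa(C_n)\to\infty$. Assume that it holds. The ring $A_0$ is the monoid algebra of $\bigsqcup_n\pi_0\Hom_n(C)$. It is generated by the classes $[\tau]$ with $\tau\in C$, and hence by finitely many of them. So $A_0/\sigma A_0$ vanishes in large ranks if and only if every $[\tau]$ is nilpotent in it. Finally, $[\tau]^N\in\sigma A_0$ means that the component of $\tau^{\oplus N}$ contains a representation with a non-zero fixed vector.
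\end{proof}

Theorem \ref{thm:product} is a special case of the following statement.

\begin{theorem}\label{thm:productfamily}
Let $C$ and $D$ be closed families of $G$ and $H$ which contain $\one$. Then $\Hom_n(C\boxtimes D)$ is stable if and only if $\Hom_n(C)$ and $\Hom_n(D)$ are stable.
\end{theorem}
\begin{proof}
The sequences for $C$ and $D$ are retracts of the sequence for $C\boxtimes D$, which gives one implication. For the other we verify (c). By Lemma \ref{lem:product},
\[
\kappa((C\boxtimes D)_n)\geq\min_{ab=n}\bigl(\kappa(C_a)+\kappa(D_b)\bigr)\,.
\]
This tends to infinity, because one of $a$ and $b$ is at least $\sqrt n$. If $\tau^{\oplus N}$ and $\upsilon^{\oplus N'}$ deform to representations with non-zero fixed vectors, then the tensor product of the two paths does the same for $(\tau\boxtimes\upsilon)^{\oplus NN'}$.
\end{proof}

\begin{variant}\label{var:based}
Let $\Hom_{\one}(G,U(n))$ be the component of the trivial representation. Suppose that the collection of these components is closed under passing to subrepresentations, and let $C$ be the family of irreducible representations lying in them. Then $\Hom_{\one}(G,U(n))=\Hom_n(C)$. In particular $C$ is closed, and Theorem \ref{thm:family} applies.

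Suppose that $H$ has the same property, with family $D$. Then
\[
\Hom_{\one}(G\times H,U(n))=\Hom_n(C\boxtimes D)\,.
\]
The inclusion $\subseteq$ is seen by restricting to $G$ and $H$, and $\supseteq$ by taking sums and tensor products of paths. So stability of the trivial components, for $\Hom$ or equivalently for $\Rep$, passes from $G$ and $H$ to $G\times H$.
\end{variant}

\subsection{Examples}

\begin{remark}\label{rem:klein}
Let $K=\langle a,b\mid bab^{-1}=a^{-1}\rangle$ be the Klein bottle group. An irreducible representation of $K$ is either a character, with $a\mapsto\pm1$, or a member of the connected set of representations
\[
a\mapsto\begin{pmatrix}z&0\\0&\bar z\end{pmatrix},\qquad b\mapsto\begin{pmatrix}0&u\\1&0\end{pmatrix}\qquad(z,u\in S^1)\,.
\]
When $z=\pm1$, the image of $b$ can be moved freely in $U(2)$. Hence this set lies in $\Hom_{\one}(K,U(2))$, and so does $\chi\oplus\chi$ for every character $\chi$. If $\chi(a)=-1$, however, then $\chi\notin\Hom_{\one}(K,U(1))$.

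Letting $\Z$ act on the two copies of such a $\chi$ by different scalars gives a point of $\Hom_{\one}(K\times\Z,U(2))$ whose eigenspaces do not lie in trivial components. The eigenspace decomposition behind \cite[Variant 3.9]{Gr} therefore needs the proviso of Variant \ref{var:based}. Nevertheless, $K$ satisfies condition (c) by what we have just said. So $K\times H$ is stable for every stable $H$. Its trivial components are then stable as well, because stabilisation is eventually bijective on $\pi_0$.
\end{remark}

\begin{example}
Connectedness of all $\Hom_n(G)$ does not imply stability. Let $G=\Z\wr\Z=B\rtimes\Z$ with $B=\bigoplus_{\Z}\Z$. The $n$-dimensional irreducible representations are induced from characters of $B\rtimes n\Z$, and these characters form a torus $T^n\times S^1$. Every irreducible representation can thus be deformed to one that factors through $\Z$, so $\Hom_n(G)$ is connected.

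For an odd prime $n$ we get $\Irr_n(G)\cong\bigl((T^n\setminus\Delta)/(\Z/n)\bigr)\times S^1$, where $\Delta$ is the diagonal circle and $\Z/n$ permutes the coordinates cyclically. Its group $H^2_c(-;\Q)$ surjects onto $H^2(T^n;\Q)^{\Z/n}$, which has dimension $(n-1)/2$. So $G$ is not stable over $\Q$ or $\Z$.
\end{example}

\section{Stable ranges}\label{sec:ranges}

\subsection{Comparison of ranges}

\begin{notation}
In this section $Y=\Irr(G)\setminus\{\one\}$. For $n\geq1$ we put
\[
w_G(n)=\kappa(\Hom_n(Y))\,,\qquad q_G(n)=\kappa(Y_n)\,.
\]
Note that $h_G(n)=\kappa(\Hom_n(G)\setminus\Hom_{n-1}(G))$ and $\bar h_G(n)=\kappa(\Rep_n(Y))$.
\end{notation}

\begin{lemma}\label{lem:hw}
Let $g$ be a real function on the positive integers with $g(n+1)\leq g(n)+2$. Then $h_G\geq g$ if and only if $w_G\geq g$. In this case, $w_G(n)=g(n)$ implies $h_G(n)=g(n)$.
\end{lemma}
\begin{proof}
A representation $\rho$ lies outside $\Hom_{n-1}(G)$ if and only if it does not fix the last basis vector, that is, if and only if $\rho_Y\not\subseteq\C^{n-1}$. Stratify these representations by $p=\dim\rho_Y\in\{1,\dots,n\}$. By Lemma \ref{lem:split}, the $p$-th stratum is a bundle with fibre $\Hom_p(Y)$ and structure group $U(p)$ over $Gr_p(\C^n)\setminus Gr_p(\C^{n-1})$. The base is a union of Schubert cells of real dimension at least $2(n-p)$. So the stratum has $\kappa\geq w_G(p)+2(n-p)$.

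The stratum with $p=n$ is the open set $\Hom_n(Y)$. If $w_G(p)\geq g(p)$ for all $p<n$, then its complement has $\kappa\geq g(n)$. All claims now follow from Lemma \ref{lem:kappa}(i), by induction on $n$.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $f$ be a range function. Unless $k$ is a field of characteristic zero, assume also that $f(mj)\leq f(j)+m-1$ for all $m,j\geq1$. Then
\[
h_G\geq f\quad\Longleftrightarrow\quad\bar h_G\geq f\quad\Longleftrightarrow\quad q_G\geq f\,.
\]
If these hold and $q_G(n)=f(n)$, then $h_G(n)=\bar h_G(n)=f(n)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:hw} we may replace $h_G$ by $w_G$. Suppose that $q_G(j)\geq f(j)$ for all $j<n$. For such $j$ we have $q_G(j)\geq1$, and the hypotheses on $f$ give $\phi(m,q_G(j))\geq f(mj)$. By Proposition \ref{prop:key} and subadditivity, the reducible parts of $\Hom_n(Y)$ and $\Rep_n(Y)$ have $\kappa\geq f(n)$. Their open complements have $\kappa=q_G(n)$. We conclude by Lemma \ref{lem:kappa}(i) and induction on $n$.
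\end{proof}

Since $\Hom_n(G\ast H)=\Hom_n(G)\times\Hom_n(H)$, the complement of $\Hom_{n-1}(G\ast H)$ has the two strata
\[
(\Hom_n(G)\setminus\Hom_{n-1}(G))\times\Hom_n(H)\,,\qquad \Hom_{n-1}(G)\times(\Hom_n(H)\setminus\Hom_{n-1}(H))\,.
\]
Moreover, $U(n)\setminus U(n-1)\cong\R^{2n-1}\times U(n-1)$. Hence
\begin{equation}\label{eq:free}
h_{G\ast H}\geq\min(h_G,h_H)\,,\qquad h_{\Z}(n)=2n-1\,,\qquad h_{F_s}(n)\geq2n-1\,.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:class}]
Let $k=\Z$ and $f(n)=1+\log_2n$. This function satisfies the hypotheses of Proposition \ref{prop:compare}, because $a+b\leq2ab$ and $m\leq2^{m-1}$. We claim that $h_G\geq f$ for all groups in the corollary.

For $\Z$ this follows from (\ref{eq:free}). For the group $G$ of a closed orientable surface of positive genus, Ramras showed that $\Hom_n(G)\to\Hom_{n+1}(G)$ is $(2n-1)$-connected; see \cite[Section 4.5]{Ra} and \cite[Section 4.2]{Gr}. So $h_G(n)\geq2n-2\geq f(n)$ for $n\geq2$. Also $h_G(1)=1$, since $\Hom_1(G)$ is a torus.

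The inequality is preserved by free products, by (\ref{eq:free}). For direct products, Lemma \ref{lem:product} gives
\[
q_{G\times H}(n)\geq\min\Bigl(q_G(n),\ q_H(n),\ \min_{ab=n}\bigl(q_G(a)+q_H(b)\bigr)\Bigr)\,.
\]
As $f(a)+f(b)\geq f(ab)$, the claim follows from Proposition \ref{prop:compare}. The same proposition gives $\bar h_G\geq f$. Finally, $n\geq2^d$ implies $f(n+1)>d+1$, so the relative homology vanishes in degrees $d$ and $d+1$.
\end{proof}

We make no claim that the bound $2^d$ is optimal.

\subsection{Products with free abelian groups}

Let $I=S^1\setminus\{1\}\cong\R$. For $e\geq0$ let $Y^{(e)}=Y\boxtimes I^e$, which is a locally closed family of $G\times\Z^e$. The next proof uses the eigenvalue decomposition of Harris \cite{Ha}. It is a geometric form of the familiar connectivity estimate for iterated bar constructions, as used for example in \cite{GKRW}.

\begin{lemma}\label{lem:bar}
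Let $f$ be subadditive with $w_G\geq f-1$. Then $\kappa(\Hom_n(Y^{(e)}))\geq f(n)+e-1$ for all $e\geq0$ and $n\geq1$. The same holds with $\bar h_G$ and $\Rep$ in place of $w_G$ and $\Hom$.
\end{lemma}
\begin{proof}
The case $e=0$ is the hypothesis. Let $e\geq1$. Order the distinct eigenvalues of the last generator of $\Z^e$ along $I$, and let $n_1,\dots,n_l\geq1$ be their multiplicities. The conditions $l\leq l_0$ are closed, and for fixed $l$ the multiplicities are locally constant. We obtain a stratification of $\Hom_n(Y^{(e)})$ with strata
\begin{equation}\label{eq:eigen}
\R^l\times\Bigl(U(n)\times_{\prod_iU(n_i)}\prod_{i=1}^l\Hom_{n_i}(Y^{(e-1)})\Bigr)\,,
\end{equation}
where $\R^l$ parametrises the increasing $l$-tuples in $I$. By induction, such a stratum has
\[
\kappa\geq l+\sum_i(f(n_i)+e-2)\geq f(n)+l(e-1)\geq f(n)+e-1\,.
\]
For $\Rep$ the strata are $\R^l\times\prod_i\Rep_{n_i}(Y^{(e-1)})$, and the same estimate applies.
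\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Give $T^r=(\{1\}\cup I)^r$ the product cell structure. Filter $\Irr(G\times\Z^r)$ by closed families as follows. First build up $\{\one\}\boxtimes T^r$ one cell at a time, and then add $Y\boxtimes E$ for one cell $E$ at a time, always in order of increasing dimension. Apply Lemma \ref{lem:split} to the family of non-trivial irreducible representations. By Lemma \ref{lem:kappa}, $w_{G\times\Z^r}(n)$ is at least the minimum of the sums
\begin{equation}\label{eq:cells}
\sum_W\kappa(\Hom_{n_W}(W))\,,\qquad\text{where }\sum_Wn_W=n\,.
\end{equation}
Here $W$ runs through one copy of $\{\one\}\boxtimes I^e$ for each cell of dimension $e\geq1$, and one copy of $Y^{(e)}$ for each cell of dimension $e\geq0$. Terms with $n_W=0$ are zero. The same bound holds for $\bar h_{G\times\Z^r}$ with $\Rep$ in place of $\Hom$.

(1) By Lemma \ref{lem:hw} we have $w_G\geq f$. Consider a term of (\ref{eq:cells}) with $m=n_W\geq1$. If $W=\{\one\}\boxtimes I^e$, it is at least $\phi(m,e)\geq m\geq f(m)$, by Proposition \ref{prop:key}. If $W=Y^{(0)}$, it equals $w_G(m)\geq f(m)$. If $W=Y^{(e)}$ with $e\geq1$, it is at least $f(m)$ by Lemma \ref{lem:bar}. Subadditivity gives $w_{G\times\Z^r}\geq f$, and Lemma \ref{lem:hw} gives $h_{G\times\Z^r}\geq f$. The argument for $\bar h$ is the same, without the appeals to Lemma \ref{lem:hw}.

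(2) Let $G=F_s$ and $g(n)=\max(n,2n-r-1)$. By (\ref{eq:free}) and Lemma \ref{lem:hw} we have $w_G(m)\geq2m-1$. The terms of (\ref{eq:cells}) with $m=n_W\geq1$ are now bounded as follows.
\begin{itemize}
\item For $W=Y^{(0)}$, the term is at least $2m-1$.
\item For the $r$ copies of $W=\{\one\}\boxtimes I$, the Cayley transform gives $\Hom_m(W)\cong\R^{m^2}$. The term is $m^2\geq2m-1$.
\item For $W=\{\one\}\boxtimes I^e$ with $e\geq2$, the term is at least $\phi(m,e)\geq2m$.
\item For $W=Y^{(e)}$ with $e\geq1$, the term is at least $2m$, by Lemma \ref{lem:bar} with $f(m)=2m$.
\end{itemize}
At most $\min(n,r+1)$ terms of the first two kinds have $n_W\geq1$. Thus $w_{G\times\Z^r}(n)\geq2n-\min(n,r+1)=g(n)$, and $h_{G\times\Z^r}\geq g$ by Lemma \ref{lem:hw}.

For the reverse inequality we may take $k=\Q$, by the universal coefficient theorem. We may also take $s=1$, because $\Z^{r+1}$ is a retract of $F_s\times\Z^r$. The case $r=0$ is contained in (\ref{eq:free}), so let $r\geq1$ and $W=T^{r+1}\setminus\{1\}$. Then $H^0_c(W)=0$, $\dim H^1_c(W)=r+1$ and $H^2_c(W)\neq0$. It follows that $H^\ast_c(\SP^mW)=\Sym^mH^\ast_c(W)$ begins exactly in degree $g(m)$, for all $m\geq0$.

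In the spectral sequence of Lemma \ref{lem:leray} for $\Hom_n(W)$, the summand indexed by $(m_i)$ lies in total degrees at least $g(m_0)+2(n-m_0)\geq g(n)$. So the non-zero group $E_2^{g(n),0}=H_c^{g(n)}(\SP^nW)$ receives no differentials. It supports none, since it lies in the bottom row. Hence $w_{\Z^{r+1}}(n)=g(n)$ by Lemma \ref{lem:kappa}(iv), and Lemma \ref{lem:hw} finishes the proof.
\end{proof}

\subsection{Products of free groups}

In this subsection $k=\Q$.

\begin{proposition}\label{prop:freeirr}
For all $s,n\geq1$ we have $q_{F_s}(n)\geq2n-1$. If $s\geq2$, then equality holds for infinitely many $n$.
\end{proposition}
\begin{proof}
Let $G=F_s$. As above, Lemma \ref{lem:bar} applies with $f(n)=2n$ and gives
\[
\kappa(\Hom_n(Y^{(e)}))\geq2n+e-1\,.
\]
Since $Y^{(e)}_j\cong Y_j\times\R^e$, we have $\kappa(Y^{(e)}_j)=q_G(j)+e\geq e$. In characteristic zero $\phi(m,c)=mc$, so the reducible part of $\Hom_n(Y^{(e)})$ has $\kappa\geq2e$ by Proposition \ref{prop:key}. Take $e=2n$. By Lemma \ref{lem:kappa}(i), the irreducible part has $\kappa=q_G(n)+e\geq2n+e-1$. This proves the inequality.

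For the second claim we estimate $\beta_n=\dim H^{2n}_c(\Hom_n(Y^{(1)}))$ in two ways. For $e=1$, all strata (\ref{eq:eigen}) have $\kappa\geq2n$. The stratum with $l=n$ is open and equals
\[
\R^n\times U(n)/U(1)^n\times(T^s\setminus\{1\})^n\,.
\]
Its group $H^{2n}_c$ has dimension $s^n$. So $\beta_n\geq s^n$ by Lemma \ref{lem:kappa}(i).

Now use the stratification by type instead. Put $V_j=H^{2j}_c(Y^{(1)}_j)\cong H^{2j-1}_c(Y_j)$. By the first part, $\kappa(Y^{(1)}_j)\geq2j$. The spectral sequence of Lemma \ref{lem:leray} for $\Hom_{mj}(Y^{(1)}_j)$ therefore vanishes for $p<2mj$, and its only term of total degree $2mj$ is $\Sym^mV_j$. Lemmas \ref{lem:kappa} and \ref{lem:split} give
\[
\beta_n\leq\sum_{\sum_j jm_j=n}\ \prod_j\dim\Sym^{m_j}V_j\,.
\]
If almost all $V_j$ were zero, the right hand side would be the Hilbert function of a polynomial ring in finitely many variables. It would grow polynomially in $n$, contradicting $\beta_n\geq s^n$.
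\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sublinear}]
Put $f_j(n)=j(2n^{1/j}-1)$ and
\[
f(n)=\min(n,f_2(n),\dots,f_l(n))\,.
\]
For $j\geq2$, the function $(2u-1)/u^j$ is non-increasing on $u\geq1$. So $f(n)/n$ is non-increasing, which implies that $f$ is subadditive. Thus $f$ is a range function. For large $n$ it equals $f_l(n)$; when $l=2$ this happens for $n\geq12$.

Let $G=F_{s_1}\times\dots\times F_{s_l}$. We have $q_G(1)=1=f(1)$. For $n\geq2$, Lemma \ref{lem:product} writes $\Irr_n(G)$ as the disjoint union of the spaces $\prod_i\Irr_{a_i}(F_{s_i})$ with $a_1\cdots a_l=n$. Suppose that exactly $j$ of the $a_i$ exceed one. By Proposition \ref{prop:freeirr} and the inequality of arithmetic and geometric means, this space has
\[
\kappa\geq\sum_{a_i>1}(2a_i-1)\geq f_j(n)\geq f(n)\,,
\]
where for $j=1$ we use $f_1(n)=2n-1\geq n$. Hence $q_G\geq f$, and Proposition \ref{prop:compare} gives $h_G\geq f$ and $\bar h_G\geq f$.

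For sharpness we may assume that $G=F_2^l$, as this group is a retract of the general one. Let $a$ be one of the infinitely many large integers with $q_{F_2}(a)=2a-1$, and let $n=a^l$. The open and closed subset $\Irr_a(F_2)^l$ of $\Irr_n(G)$ shows that $q_G(n)\leq l(2a-1)=f(n)$. By the last part of Proposition \ref{prop:compare}, $h_G(n)=\bar h_G(n)=f(n)$.
\end{proof}

\section{Example: equivariant formality of $\Hom(F_s\times\Z^r,U(n))$}\label{sec:formal}

We continue with $k=\Q$, and write $A(G)=\bigoplus_{n\geq0}H^{U(n)}_\ast(\Hom_n(G))$ for the algebra of Section \ref{sec:stability}. By \cite[Theorem 6.1 and Corollary 6.2]{Gr} there is a rank-preserving isomorphism of algebras
\begin{equation}\label{eq:hh}
A(F_s\times\Z)\cong\HH_\ast(A(F_s))\,,
\end{equation}
where $\HH_\ast$ denotes Hochschild homology with the shuffle product.

\begin{lemma}\label{lem:rank3}
The rank three part of $A(F_2\times\Z)$ is not spanned by products of classes of rank one.
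\end{lemma}
\begin{proof}
Let $\eta\in A(F_2)$ be the image of the fundamental class of $\Hom_1(F_2)=U(1)^2$. It is non-zero, and has rank one and degree two. Up to sign, $\eta^2$ is the image of $[T]\times[T]\in H_4(U(2)\times U(2))$, where $T\subseteq U(2)$ is the diagonal torus. Since $H_2(U(2))=0$, we get $\eta^2=0$.

Thus $B=\Q[\eta]/(\eta^2)$ is a subalgebra of $A(F_2)$. It is a retract: send everything of rank at least two to zero, and choose a graded projection of the rank one part onto $\Q\eta$. By (\ref{eq:hh}), $\HH_\ast(B)$ is a quotient algebra of $A(F_2\times\Z)$, compatibly with ranks.

In rank $p\geq1$, the normalised Hochschild complex of $B$ has the basis $1\otimes\eta^{\otimes p}$, $\eta\otimes\eta^{\otimes(p-1)}$. Its differential is
\[
d(1\otimes\eta^{\otimes p})=(1+(-1)^p)\,\eta\otimes\eta^{\otimes(p-1)}\,.
\]
So $\HH_\ast(B)$ vanishes in rank two but not in rank three. All products of three classes of rank one are therefore zero in $\HH_\ast(B)$, and cannot span its rank three part.
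\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formal}]
The positive cases are known. For $n\leq1$ the action is trivial, and $n=2$ is \cite[Theorem 7.1]{Gr}. The case $s\leq1$ is due to Baird \cite{Ba}. The case $r=0$ follows from the Leray--Hirsch theorem \cite[Lemma 6.6]{Gr}.

Let $s\geq2$, $r\geq1$ and $n\geq3$. Equivariant formality passes to equivariant retracts, so it suffices to show that $M_n=\Hom_n(F_2\times\Z)$ is not equivariantly formal. We use standard facts about a torus acting on a finite equivariant complex \cite[Chapter 3]{AP}. The total Betti number $b$ of the fixed set is at most that of the space. Equality holds exactly when the action is equivariantly formal, and in that case restriction to the fixed set is injective in equivariant cohomology. Also, equivariant formality for $U(n)$ is equivalent to that for the diagonal torus $T$, whose fixed set is $M_n^T=(M_1)^n$.

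Suppose that $M_n$ is equivariantly formal. The circle $\mathrm{diag}(1,\dots,1,z)$ has fixed set $M_{n-1}\times M_1$, so
\[
b(M_1)^n=b(M_n)\geq b(M_{n-1})\,b(M_1)\geq b(M_1)^n\,.
\]
Hence $M_{n-1}$ is equivariantly formal, and by descending induction so is $M_3$. The composite
\[
H^\ast_{U(3)}(M_3)\to H^\ast_T(M_3)\to H^\ast_T((M_1)^3)
\]
is then injective. Its dual is the multiplication of three classes of rank one in $A(F_2\times\Z)$, which is therefore surjective. This contradicts Lemma \ref{lem:rank3}.
\end{proof}

\end{document}
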